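\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{pro}{Proposition}[subsection]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lemma}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[pro]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\title{Mod $p$ Poincaré duality via extension of the base field}
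\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pignon-Ywanne proved Poincaré duality for overconvergent $\F_p$-sheaves on smooth partially proper rigid analytic varieties, under the hypothesis of ``primitive comparison with compact support''. His argument goes through Mann's six functors for solid almost $\cO^+/p$-modules. We give a short proof with ordinary étale sheaves. An Artin--Schreier sequence shows that the hypothesis makes compactly supported cohomology invariant under extension of the base field. This invariance allows one to invert the duality map using the class of the diagonal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a complete algebraically closed extension $C$ of $\Q_p$. For $\ell\neq p$, Poincaré duality with $\F_\ell$-coefficients on smooth rigid analytic varieties over $C$ goes back to Berkovich \cite{Ber93} and Huber \cite{Hub96}. With $\F_p$-coefficients, the open unit disk is already a counterexample.

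Duality can be restored by global assumptions. The proper case is a theorem of Zavyalov \cite{Zav25}, after ideas of Gabber, and of Mann \cite{Man22}. Li, Reinecke and Zavyalov \cite{LRZ24} simplified its proof and treated Zariski open subsets of proper varieties. Pignon-Ywanne \cite{PY25} then found a cohomological condition that implies duality, and verified it for almost proper varieties and for $p$-adic period domains. We give a new proof of his main theorem \cite[Thm 1.1.1]{PY25}.

\begin{thm}[cf. \ref{Main}]\label{IntroMain}
Let $X$ be a smooth partially proper rigid analytic variety over $C$ of pure dimension $d$, and let $\cL$ be an overconvergent étale $\F_p$-sheaf on $X$. Suppose that \textbf{primitive comparison with compact support} holds, which means that
\begin{equation}\tag{PC}\label{PC}
H^i_c(X,\cL)\otimes\cO_C/p\longrightarrow H^i_c(X,\cL\otimes\cO_X^+/p)
\quad\text{is an almost isomorphism for all } i.
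\end{equation}
Then the trace map induces, for every $k$, an isomorphism
\[
H^k(X,\cL^\vee(d))\xrightarrow{\ \sim\ }\Hom_{\F_p}(H^{2d-k}_c(X,\cL),\F_p),
\]
natural in $\cL$. If $C$ is the completed algebraic closure of a complete extension $K$ of $\Q_p$, and $(X,\cL)$ is defined over $K$, this isomorphism is $\Gal(\overline K/K)$-equivariant.
\end{thm}

No finiteness is assumed, either of the stalks of $\cL$ or of its cohomology.

\begin{rk}
Here $\cL^\vee=R\underline{\Hom}(\cL,\F_p)$, which is the dual defined and used in the proof in \cite[\S2.4]{PY25}. The introduction of that paper writes the underived $\underline{\Hom}$. The two agree for local systems of finite rank, but in general the derived one is required. For instance, the skyscraper sheaf $\F_p$ at a $C$-point of $\PP^1$ satisfies \eqref{PC} and has $H^0_c\neq0$, while its underived dual is zero.
\end{rk}

\subsection{The proof of the main result}

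The argument of \cite{PY25} starts from Mann's Poincaré duality for solid almost $\cO^+/p$-modules. It compares Mann's proper pushforward with Huber's, and returns to $\F_p$-coefficients through Mann's Riemann--Hilbert functor. We need none of these three steps.

Call \emph{geometric base} an adic space $S=\Spa(D,D^+)$ over $\Spa(C,\cO_C)$, with $D$ a complete algebraically closed field and $D^+$ an open bounded valuation subring. Write $\pi:X_S\to X$ for the projection, and consider the following condition:
\begin{equation}\tag{Inv}\label{Inv}
\pi^*:H^i_c(X,\cL)\longrightarrow H^i_c(X_S/S,\pi^*\cL)
\quad\text{is bijective for all } i \text{ and all } S.
\end{equation}
The proof splits into two independent statements, for $X$ and $\cL$ as above.

\begin{thm}[cf. \ref{Invariance}]\label{IntroInv}
Condition \eqref{PC} implies \eqref{Inv}.
\end{thm}

The main observation is that there is an exact sequence of étale sheaves
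\[
0\to\F_p\to\cB\to\cB\to0,\qquad \cB\cong\m\otimes_{\cO_C}\cO^+/p,
\]
where $\m\subset\cO_C$ is the maximal ideal. Tensoring with $\m$ turns almost isomorphisms into isomorphisms, and it commutes with $H^i_c$. So this sequence recovers $\F_p$-cohomology from almost $\cO^+/p$-cohomology with no inverse limit and no finiteness theorem. The cohomology of $\cL\otimes\cB$ always commutes with extension of the base field, because a product of two geometric bases is affinoid perfectoid.

\begin{thm}[cf. \ref{Duality}]\label{IntroDual}
Condition \eqref{Inv} implies Poincaré duality for $\cL$.
\end{thm}

Indeed, \eqref{Inv} gives proper base change for $\cL$ in the square defining $X\times X$. With it, the class of the diagonal yields a formula for the inverse of the duality map.

The use of the diagonal is borrowed from \cite{Zav23} and \cite[\S6]{LRZ24}; see also \cite{LNRZ26}. In \cite{LRZ24} it shows that the cohomology of a smooth proper variety is dualizable. Here the cohomology may be infinite dimensional, and we apply the method to $\Hom$ groups instead. Our exact sequence is a variant of the Artin--Schreier argument of Faltings and Scholze (see \cite[Thm 5.1]{Sch13}), which also underlies Mann's Riemann--Hilbert functor. Proposition \ref{BaseChangeB} is an elementary counterpart of Mann's proper base change, and its local part is a standard perfectoid computation; compare \cite[\S3]{Heu24}.

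\subsection{Outline of the paper}

Section \ref{Sec2} lists the results on analytic spaces that we quote. None of them is a duality theorem, and all of them apply to the open disk. Section \ref{Sec3} proves Theorem \ref{IntroInv}. Section \ref{Sec4} proves Theorem \ref{IntroDual} and concludes.

\subsection{Conventions and notations}

Rigid analytic varieties are regarded as adic spaces. All adic spaces live over $\Spa(C,\cO_C)$ and are locally noetherian, apart from the perfectoid space $P$ of \ref{Perf}. Sheaves and cohomology are étale. We work in the ordinary bounded below derived category $D^+(Y)$ of $\F_p$-sheaves on $Y$, and an unadorned $\otimes$ is taken over $\F_p$. Almost mathematics refers to $\m$. Since $\m$ is flat and $\m^2=\m$, the functor $\m\otimes_{\cO_C}-$ inverts almost isomorphisms. On any space, $\omega$ denotes $\F_p(d)[2d]$.

\section{A review of étale cohomology of adic spaces}\label{Sec2}

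\subsection{Geometric points and the sheaf $\cO^+/p$}

A point $y$ of an adic space $Y$ gives a geometric point $\bar y:T=\Spa(E,E^+)\to Y$. Here $E$ is a completed algebraic closure of the completed residue field at $y$, and $E^+$ extends its valuation ring. The stalk functors $\cF_{\bar y}=\Gamma(T,\bar y^*\cF)$ are exact and detect isomorphisms \cite[\S2.5]{Hub96}. A sheaf $\cF$ is \emph{overconvergent} if its stalks do not change under specialization, that is, if every $\bar y^*\cF$ is constant.

\begin{pro}[Scholze]\label{Perf}
Let $\bar y:T=\Spa(E,E^+)\to Y$ be a geometric point.
\begin{enumerate}
\item The stalk of $\cO^+_Y/p$ at $\bar y$ is $E^+/p$. This also holds if $Y$ is perfectoid.
\item If $\pi:Y'\to Y$ is quasi-compact and quasi-separated, then $(R\pi_*\cF)_{\bar y}=R\Gamma(T\times_YY',\cF)$, the fiber product being formed in diamonds.
\item For a geometric base $S=\Spa(D,D^+)$, the product $P=T\times_CS$ is affinoid perfectoid, and
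\[
E^+/p\otimes_{\cO_C}D^+\longrightarrow R\Gamma(P,\cO^+_P/p)
\]
is an almost isomorphism.
\end{enumerate}
\end{pro}

\begin{proof}
For (1), apply \cite[Prop 2.25]{Sch12} to the étale neighborhoods of $\bar y$. For (2), apply \cite[Prop 14.9, Lemma 15.6]{Sch17} to $T$, which is the limit of these neighborhoods. For (3), combine the construction of fiber products in \cite[Prop 6.18]{Sch12} with almost acyclicity \cite[Prop 7.13]{Sch12}.
\end{proof}

\subsection{Huber's proper pushforward}

Let $g:Y\to Z$ be partially proper and locally of finite type. Then $Rg_!$ is the right derived functor of the functor $g_!$ of sections with proper support. If $Z=S$ is a geometric base, we put $\Gamma_c(Y/S,-)=\Gamma(S,g_!-)$ and write $H^i_c(Y/S,-)$ for its derived functors. We omit $S$ when it is $\Spa(C,\cO_C)$.

\begin{pro}[{\cite[\S\S5.1--5.3, Thm 5.4.6]{Hub96}}]\label{Huber}
Let $g$ be as above.
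\begin{enumerate}
\item $Rg_!$ is compatible with composition, and each $R^ig_!$ commutes with filtered colimits.
\item If $Z=S$ is a geometric base, quasi-compact open subsets of $Y$ have quasi-compact closure, and $\Gamma_c(Y/S,\cF)$ is the group of sections with quasi-compact support.
\item For a geometric point $\bar z:T\to Z$, pullback identifies $(R^ig_!\cF)_{\bar z}$ with $H^i_c(Y\times_ZT/T,\cF)$.
\end{enumerate}
\end{pro}

We record two consequences. A flat $\cO_C$-module $N$, such as $\m$ or $D^+$, is a filtered colimit of finite free modules. So, for $Y$ partially proper over $C$ and a sheaf $\cF$ of $\cO_C/p$-modules, (1) gives
\begin{equation}\label{Flat}
H^i_c(Y,\cF)\otimes_{\cO_C}N\cong H^i_c(Y,\cF\otimes_{\cO_C}N).
\end{equation}
Next, if $\cF\in D^+(Y)$, and $\cG\in D^+(Z)$ has overconvergent cohomology sheaves, the projection map is an isomorphism:
\begin{equation}\label{Proj}
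Rg_!\cF\otimes\cG\xrightarrow{\ \sim\ }Rg_!(\cF\otimes g^*\cG).
\end{equation}
Indeed, truncation reduces this to a single sheaf $\cG$, and (3) reduces it to a geometric base. There $\cG$ is a direct sum of copies of $\F_p$, and (1) applies.

\subsection{The trace map and analytification}

The next result is due to Berkovich \cite[Thm 7.2.1]{Ber93}. For its adic form, with the properties listed here, see \cite[Thm 1.2.1]{LRZ24}.

\begin{pro}\label{Trace}
Smooth partially proper morphisms $g$ of rigid analytic varieties, of pure relative dimension $n$, carry trace maps $\tr_g:Rg_!\F_p(n)[2n]\to\F_p$ such that:
\begin{enumerate}
\item they are compatible with pullback, including change of the ground field;
\item they are compatible with composition, and $\tr_g$ is the counit $g_!g^*\F_p\to\F_p$ if $g$ is étale;
\item for a smooth proper morphism of algebraic varieties, the analytic trace is the analytification of the algebraic one.
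\end{enumerate}
\end{pro}

We also use a case of the comparison theorem, which allows $p$-torsion coefficients because $C$ has characteristic zero.

\begin{pro}[{\cite{Ber95}, \cite[Thm 3.8.1]{Hub96}}]\label{Comparison}
If $j$ is an open immersion of algebraic varieties over $C$, then $(Rj_*\F_p)^{\mathrm{an}}\to Rj^{\mathrm{an}}_*\F_p$ is an isomorphism.
\end{pro}

\section{Compatibility with extension of the base field}\label{Sec3}

Throughout this section, $X$ is a partially proper rigid analytic variety over $C$, not necessarily smooth, and $\cL$ is an overconvergent $\F_p$-sheaf on $X$.

\subsection{A convenient Artin--Schreier sequence}

For an adic space $Y$, consider the subquotient
\[
\cB_Y=p^{-1}\m\cO_Y^+\,/\,\m\cO_Y^+
\]
of the étale structure sheaf. Since $\cO_Y^+$ is torsion free, multiplication by $p$ identifies $\cB_Y$ with $\m\cO_Y^+/p\m\cO_Y^+=\m\otimes_{\cO_C}\cO_Y^+/p$. At a geometric point $\Spa(E,E^+)$ we have $\m E^+=\{x\in E:|x|<1\}$, where $|\cdot|$ is the absolute value of rank one. By \ref{Perf}(1), the stalk of $\cB_Y$ is therefore
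\[
B_E=\{x\in E:|x|<|p|^{-1}\}\,/\,\{x\in E:|x|<1\}.
\]

\begin{lemma}\label{AS}
There is an exact sequence of $\F_p$-sheaves, functorial in $Y$,
\[
0\longrightarrow\F_p\xrightarrow{\ 1\mapsto1\ }\cB_Y\xrightarrow{\ \wp\ }\cB_Y\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Choose $\varpi\in C$ with $\varpi^p=p$, and let $\cA=\varpi^{-1}\m\cO_Y^+/\m\cO_Y^+\subset\cB_Y$. For local sections $x,y$ of $\varpi^{-1}\m\cO_Y^+$, the binomial formula gives
\[
(x+y)^p-x^p-y^p\in p\,\varpi^{-p}\m\cO_Y^+=\m\cO_Y^+.
\]
Thus $x\mapsto x^p$ defines an additive map $\cA\to\cB_Y$. It is bijective on stalks, since $E$ is algebraically closed and $|x^p|<1$ if and only if $|x|<1$. We may therefore define $\wp$ by
\[
\wp(x^p)=x^p-x\qquad(x\in\cA).
\]

We check exactness on stalks. Given $y\in E$ with $|y|<|p|^{-1}$, solve $x^p-x=y$ in $E$. Either $|x|\le1$ or $|x|^p=|y|$, so $|x|<|\varpi|^{-1}$. Hence $\wp$ is surjective. Finally, $|x^p-x|<1$ holds exactly when $|x|\le1$ and the residue class of $x$ lies in $\F_p$. Hence the kernel is $\F_p$.
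\end{proof}

\subsection{Base change for the sheaf $\cB$}

\begin{pro}\label{BaseChangeB}
For every geometric base $S=\Spa(D,D^+)$, pullback induces isomorphisms
\[
H^i_c(X,\cL\otimes\cB_X)\otimes_{\cO_C}D^+\xrightarrow{\ \sim\ }H^i_c(X_S/S,\pi^*\cL\otimes\cB_{X_S}).
\]
\end{pro}

\begin{proof}
We first show that the natural map
\begin{equation}\label{Local}
(\cL\otimes\cB_X)\otimes_{\cO_C}D^+\longrightarrow R\pi_*(\pi^*\cL\otimes\cB_{X_S})
\end{equation}
is an isomorphism. Let $\bar x:T=\Spa(E,E^+)\to X$ be a geometric point. The preimage of an affinoid under $\pi$ is affinoid. So, by \ref{Perf}(2), the stalk of the target is computed on $P=T\times_XX_S=T\times_CS$.

The pullback of $\cL$ to $P$ is constant, as it is already constant on $T$. The pullback of $\cB_{X_S}$ to $P$ is $\cB_P$. Indeed, $P$ is a limit of spaces étale over $X_S$, so a point of $P$ and its image in $X_S$ have the same geometric residue field, and \ref{Perf}(1) applies. Since the cohomology of the affinoid $P$ commutes with filtered colimits, the stalk of \eqref{Local} is obtained by applying $\cL_{\bar x}\otimes(\m\otimes_{\cO_C}-)$ to the almost isomorphism of \ref{Perf}(3). It is thus an isomorphism.

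We now compare supports using \ref{Huber}(2). If $Z\subset X$ is closed and quasi-compact, so is $\pi^{-1}(Z)$. Conversely, a quasi-compact subset of $X_S$ maps into a quasi-compact open $U\subset X$, so it lies in $\pi^{-1}(Z)$ for the quasi-compact closed set $Z=\overline U$. Therefore $\Gamma_c(X_S/S,-)=\Gamma_c(X,\pi_*-)$. As $\pi_*$ preserves injectives, this gives
\[
R\Gamma_c(X_S/S,-)=R\Gamma_c(X,R\pi_*-).
\]
It remains to apply $H^i_c(X,-)$ to \eqref{Local} and to use \eqref{Flat} with $N=D^+$.
\end{proof}

\subsection{Base change for $\F_p$-coefficients}

\begin{thm}\label{Invariance}
If $(X,\cL)$ satisfies \eqref{PC}, then it satisfies \eqref{Inv}.
\end{thm}

\begin{proof}
Put $V^i=H^i_c(X,\cL)$. Tensoring \eqref{PC} with $\m$ and using \eqref{Flat}, we obtain isomorphisms $V^i\otimes B_C\cong H^i_c(X,\cL\otimes\cB_X)$. Now tensor with $D^+$. Since $B_C\otimes_{\cO_C}D^+=B_D=\cB_S(S)$, Proposition \ref{BaseChangeB} shows that
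\[
V^i\otimes B_D\longrightarrow H^i_c(X_S/S,\pi^*\cL\otimes\cB_{X_S}),\qquad v\otimes b\longmapsto b_*(\pi^*v),
\]
is an isomorphism. Here $b$ is viewed as a map of sheaves $\F_p\to\cB_{X_S}$. By this formula, the map induced by $\wp$ on the right corresponds to $1\otimes\wp$ on the left.

Tensor the sequence of \ref{AS} on $X_S$ with $\pi^*\cL$. Its long exact sequence now reads
\[
V^{i-1}\otimes B_D\xrightarrow{1\otimes\wp}V^{i-1}\otimes B_D\longrightarrow H^i_c(X_S/S,\pi^*\cL)\xrightarrow{\ \iota\ }V^i\otimes B_D\xrightarrow{1\otimes\wp}V^i\otimes B_D,
\]
with $\iota(\pi^*v)=v\otimes1$. By \ref{AS} on $S$, the map $\wp:B_D\to B_D$ is surjective with kernel $\F_p$. So $\iota$ is injective with image $V^i\otimes1$, and $\pi^*$ is bijective.
\end{proof}

\section{Primitive comparison with compact support and duality}\label{Sec4}

From now on, $f:X\to\Spa(C,\cO_C)$ is smooth and partially proper of pure dimension $d$. Let $q_1,q_2:X\times X\to X$ be the projections, $\Delta$ the diagonal, and $h=fq_1=fq_2$. We abbreviate $Rg_!$ to $g_!$. Note that $q_{i!}\Delta_*=\id$.

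\subsection{The class of the diagonal}

The cycle classes of \cite[\S3]{LRZ24} could be used here, but the case we need has a short direct proof.

\begin{lemma}\label{Diagonal}
For $i=1,2$, there is a map $c_i:\Delta_*\F_p\to\omega$ such that $\tr_{q_i}\circ q_{i!}(c_i)=\id_{\F_p}$.
\end{lemma}

\begin{proof}
Let $\cH_X=R\Delta^!\omega$. There is a distinguished triangle $\Delta_*\cH_X\xrightarrow{\varepsilon}\omega\to Rj_*\omega$, where $j$ is the inclusion of the complement of the diagonal. It suffices to show that
\[
\tau_X=\tr_{q_i}\circ q_{i!}(\varepsilon):\cH_X\longrightarrow\F_p
\]
is an isomorphism, for then we can take $c_i=\varepsilon\circ\Delta_*(\tau_X^{-1})$.

For $X=\PP^d$, the map $\tau_X$ is the analytification of the corresponding map for schemes, by \ref{Comparison} and \ref{Trace}(3). The latter is the isomorphism $R\Delta^!Rq_i^!\F_p\cong\F_p$ given by \cite[XVIII, Thm 3.2.5]{SGA4}.

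In general, cover $X$ by nonempty connected opens $U$ with étale maps $e:U\to\PP^d$. The diagonal of $U$ is open in the preimage under $e\times e$ of the diagonal of $\PP^d$. So $\cH_X|_U\cong e^*\cH_{\PP^d}\cong\F_p$, and $\tau_X|_U$ is multiplication by a scalar. Choose an open subspace $W\subset U$ isomorphic to an open polydisk, and embed it also as an open subspace of $\PP^d$. By \ref{Trace}(1) and (2), traces are compatible with shrinking the target and the source. Hence $\tau_X|_W=\tau_W=\tau_{\PP^d}|_W$, and the scalar is nonzero.
\end{proof}

\subsection{Poincaré duality from invariance}

For $\cF\in D^+(X)$, pullback of sections gives a base change map
\[
\beta_\cF:f^*f_!\cF\longrightarrow q_{1!}q_2^*\cF.
\]
By \ref{Huber}(3), its stalk at a geometric point $S\to X$ is $\pi^*:R\Gamma_c(X,\cF)\to R\Gamma_c(X_S/S,\pi^*\cF)$. Thus \eqref{Inv} implies that $\beta_\cL$ is an isomorphism.

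\begin{thm}\label{Duality}
Let $\cL$ be an overconvergent $\F_p$-sheaf satisfying \eqref{Inv}, and let $M=\cL[n]$ for an integer $n$. Then the following map is bijective:
\[
\Phi:\Hom_{D^+(X)}(M,\omega)\longrightarrow\Hom_{D^+(\F_p)}(f_!M,\F_p),\qquad u\longmapsto\tr_f\circ f_!(u).
\]
\end{thm}

\begin{proof}
Tensoring with $\omega$ is a twist and an even shift, so it commutes with the functors below. For $i=1,2$ and $\lambda:f_!M\to\F_p$, let $\Psi_i(\lambda)$ be the composite
\[
M=q_{1!}(\Delta_*\F_p\otimes q_2^*M)
\xrightarrow{q_{1!}(c_i\otimes1)}\omega\otimes q_{1!}q_2^*M
\xrightarrow{1\otimes\beta_M^{-1}}\omega\otimes f^*f_!M
\xrightarrow{1\otimes f^*\lambda}\omega.
\]
We show that $\Psi_1$ is a left inverse of $\Phi$ and that $\Psi_2$ is a right inverse.

\smallskip
\emph{Left inverse.} Let $u:M\to\omega$. By \ref{Trace}(1) and the naturality of $\beta$,
\[
f^*\Phi(u)=\tr_{q_1}\circ\beta_\omega\circ f^*f_!(u)=\tr_{q_1}\circ q_{1!}(q_2^*u)\circ\beta_M.
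\]
Substituting this in the definition of $\Psi_1$, we get
\[
\Psi_1\Phi(u)=(1_\omega\otimes\tr_{q_1})\circ q_{1!}(c_1\otimes q_2^*u).
\]
Now $c_1\otimes q_2^*u=(c_1\otimes1_\omega)\circ\Delta_*(u)$. As $\omega$ has rank one and sits in even degree, the symmetry of $\omega\otimes\omega$ is the identity. Hence $c_1\otimes1_\omega=1_\omega\otimes c_1$ as maps $\Delta_*\omega\to\omega\otimes\omega$. By \ref{Diagonal},
\[
\Psi_1\Phi(u)=\bigl(1_\omega\otimes(\tr_{q_1}\circ q_{1!}(c_1))\bigr)\circ u=u.
\]

\smallskip
\emph{Right inverse.} The exterior product $\kappa:f_!\omega\otimes f_!M\to h_!(\omega\otimes q_2^*M)$ factors in two ways:
\begin{align}
f_!\omega\otimes f_!M&\cong f_!(\omega\otimes f^*f_!M)\longrightarrow f_!(\omega\otimes q_{1!}q_2^*M)\cong h_!(\omega\otimes q_2^*M),\label{K1}\\
f_!\omega\otimes f_!M&\cong f_!(f^*f_!\omega\otimes M)\longrightarrow f_!(q_{2!}\omega\otimes M)\cong h_!(\omega\otimes q_2^*M).\label{K2}
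\end{align}
The middle arrows are base change maps, and the isomorphisms come from \eqref{Proj}. To see that the composites agree, take injective resolutions $I$ of $\omega$ and $J$ of $M$ on $X$. Both composites are then the map
\[
\Gamma_c(X,I)\otimes\Gamma_c(X,J)\to\Gamma_c(X\times X,q_1^*I\otimes q_2^*J),\qquad s\otimes t\mapsto q_1^*s\otimes q_2^*t,
\]
followed by the canonical map $\Gamma_c\to R\Gamma_c$.

The middle arrow of \eqref{K1} is induced by $\beta_M$, so $\kappa$ is invertible. By \eqref{K1} and the naturality of its first isomorphism with respect to $\lambda$, the definition of $\Psi_2$ gives
\[
\Phi\Psi_2(\lambda)=\lambda\circ(\tr_f\otimes1)\circ\kappa^{-1}\circ h_!(c_2\otimes1).
\]
Now identify $h_!(\omega\otimes q_2^*M)$ with $f_!(q_{2!}\omega\otimes M)$ as in \eqref{K2}. Then $h_!(c_2\otimes1)$ becomes $f_!(q_{2!}(c_2)\otimes1)$. Moreover, \eqref{K2} and \ref{Trace}(1) give $\tr_f\otimes1=f_!(\tr_{q_2}\otimes1)\circ\kappa$. By \ref{Diagonal},
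\[
\Phi\Psi_2(\lambda)=\lambda\circ f_!\bigl((\tr_{q_2}\circ q_{2!}(c_2))\otimes1\bigr)=\lambda.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{IntroMain}}

\begin{thm}\label{Main}
Let $\cL$ be an overconvergent $\F_p$-sheaf on $X$ satisfying \eqref{PC}. For every $k$, the map $u\mapsto\tr_f\circ f_!(u)$ is an isomorphism
\[
H^k(X,\cL^\vee(d))\xrightarrow{\ \sim\ }\Hom_{\F_p}(H_c^{2d-k}(X,\cL),\F_p),
\]
natural in $\cL$. It is $\Gal(\overline K/K)$-equivariant if $C=\widehat{\overline K}$ and $(X,\cL)$ is defined over $K$.
\end{thm}

\begin{proof}
Condition \eqref{Inv} holds by \ref{Invariance}, so we may apply \ref{Duality} to $M=\cL[2d-k]$. The source of $\Phi$ is $\Hom(\cL,\F_p(d)[k])=H^k(X,\cL^\vee(d))$. Since $\F_p$ is a field, its target is the dual of $H^0(f_!M)=H_c^{2d-k}(X,\cL)$. Naturality in $\cL$ is clear from the formula.

An element of $\Gal(\overline K/K)$ acts by compatible automorphisms of $\Spa(C,\cO_C)$, $X$ and $\cL$. Pullback along them commutes with $f_!$ and preserves $\tr_f$ by \ref{Trace}(1). It therefore commutes with $\Phi$.
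\end{proof}

\begin{rk}
The last argument applies to any automorphism of the pair $(X,\cL)$. In particular, it gives equivariance under $J_b(\Q_p)$ for the period domains, for which \eqref{PC} is established in \cite[\S7]{PY25}.
\end{rk}

\end{document}
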